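\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\bb}[1]{\mathbb{#1}}

\title{Equivalences preserving geometric stability conditions\\ on surfaces and Calabi--Yau manifolds}
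\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kawatani proved that a K3 surface $X$ of Picard number one is determined by the set $U(X)$ of its geometric stability conditions. We determine, for every smooth projective surface, the derived equivalences which preserve this set. If $X$ has finite fundamental group or contains a smooth rational curve, only the standard equivalences do. Otherwise all equivalences do. We also prove that $U(X)$ determines $X$ for Calabi--Yau manifolds of any dimension and any Picard number.
\end{abstract}

\section{Introduction and statement of results}

Let $X$ be a smooth complex projective variety and $D(X)$ its bounded derived category. Bridgeland's space $\Stab(X)$ of stability conditions \cite{Bri} depends only on $D(X)$. Its subset
\[
U(X)=\{\sigma\in\Stab(X)\mid \text{the sheaves $\cO_x$, $x\in X$, are $\sigma$-stable of one phase}\}
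\]
of \emph{geometric} stability conditions is defined using the points of $X$, so one may hope to recover $X$ from it. Call an equivalence $\Phi\colon D(Y)\to D(X)$ \emph{standard} if $\Phi\cong M\otimes f_*(-)[k]$ for an isomorphism $f\colon Y\to X$, a line bundle $M$ and an integer $k$. Standard equivalences map $U(Y)$ onto $U(X)$.
\begin{center}
\emph{Problem.} Which equivalences $\Phi\colon D(Y)\to D(X)$ satisfy $\Phi_*U(Y)=U(X)$?
\end{center}

Kawatani \cite[Theorem 1.1]{Kaw} showed that for K3 surfaces of Picard number one only the standard equivalences do. He also observed that for abelian surfaces all equivalences do. Our first theorem solves the problem for all surfaces, and shows that nothing between these two extremes occurs.

\begin{thm}\label{A}
Let $\Phi\colon D(Y)\to D(X)$ be an equivalence, where $X$ and $Y$ are smooth projective surfaces.

$(1)$ Suppose that $\pi_1(X)$ is finite or that $X$ contains a smooth rational curve. If one of the sets $\Phi_*U(Y)$ and $U(X)$ contains the other, then $\Phi$ is standard.

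$(2)$ Suppose that $\pi_1(X)$ is infinite and that $X$ contains no smooth rational curve. Then $\Phi_*U(Y)=U(X)$.
\end{thm}

In particular Kawatani's theorem holds for every projective K3 surface. The restriction on the dimension can be removed as well. By a \emph{Calabi--Yau manifold} we mean a smooth projective variety of dimension $n\ge2$ with $\omega_X\cong\cO_X$ and $H^i(\cO_X)=0$ for $0<i<n$.

\begin{thm}\label{B}
Let $X$ be a Calabi--Yau manifold and $Y$ a smooth projective variety. Every equivalence $\Phi\colon D(Y)\to D(X)$ with $\Phi_*U(Y)\supset U(X)$ is standard.
\end{thm}

Both theorems use the following result. For K3 surfaces of Picard number one, and for simple objects with primitive isotropic Mukai vector, it is \cite[Theorem 6.6]{Kaw}.

\begin{thm}[Propositions \ref{hole} and \ref{CY}]\label{C}
Let $X$ be a Calabi--Yau manifold, an Enriques surface, or a relatively minimal elliptic surface with finite fundamental group. An object of $D(X)$ which is semistable for all $\sigma\in U(X)$ is a shift of a sheaf with finite support.
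\end{thm}

We do not know whether Theorem \ref{B} extends to all varieties with finite fundamental group, for instance to hyperk\"ahler manifolds of dimension at least four.

Let us compare these statements with earlier work. The abelian and bielliptic cases of Theorem \ref{A}(2) follow at once from results of Fu--Li--Zhao \cite{FLZ} and Dell \cite{Dell}, and Dell's description of $U(X)$ is our basic tool on surfaces. For Weierstrass elliptic surfaces, Lo \cite{Lo} and Lo--Martinez \cite{LM} studied the images of geometric stability conditions under autoequivalences, and the preservation of the component containing them. Stability manifolds of surfaces fibred over a curve of positive genus are the subject of \cite{Fib}. In higher dimension we use the stability conditions of Li \cite{Li}, developed further in \cite{CF,LLL,Che}. The idea of comparing $U(X)$ with its image under a spherical twist comes from \cite{Kaw}. The wall-crossing by which we do so was used by Ouchi--Yoshida \cite{OY} to show that $U(X)$ is disconnected for a general quintic threefold.

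Sections 2 and 3 collect known results. In Section 4 we prove Theorem \ref{C}. The point is to find geometric stability conditions for which the phase of $\cO_X$ approaches an end of its possible range. In Section 5 we decide the stability of sheaves on fibres for the elliptic surfaces that remain. Theorems \ref{A} and \ref{B} are deduced in Section 6.

\section{Geometric stability conditions}

A stability condition $\sigma=(Z,\cP)$ is always numerical and satisfies the support property on the numerical Grothendieck group. We write $\phi^\pm_\sigma(E)$ for the extreme phases in the Harder--Narasimhan (HN) filtration of $E$, and
\[
d(\sigma,\tau)=\sup_{E\neq0}\max_{\pm}|\phi^\pm_\sigma(E)-\phi^\pm_\tau(E)|.
\]
We call $\sigma\in U(X)$ \emph{normalized} if the sheaves $\cO_x$ have phase $1$. The set $U(X)$ is invariant under tensor products with line bundles. Semistability of a fixed object is a closed condition on $\sigma$.

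\begin{lem}[cf.\ {\cite[Lemma 10.1]{Bri2}}]\label{range}
If $\sigma\in U(X)$ is normalized and $n=\dim X$, then every coherent sheaf lies in $\cP([1-n,1])$.
\end{lem}

\begin{proof}
Let $A$ be semistable of phase $\phi$. If $\phi>1$, then $\Hom(A,\cO_x[j])=0$ for all $x$ and $j\le0$. Hence $A\in D^{\le-1}$, and $A$ has no nonzero map to a sheaf. If $\phi<1-n$, then $H^j(Li_x^*A)\cong\Hom(\cO_x,A[j+n])=0$ for all $x$ and $j\le0$. Hence $A\in D^{\ge1}$, and $A$ receives no nonzero map from a sheaf.
\end{proof}

For an equivalence $\Phi\colon D(Y)\to D(X)$ we put $E_y=\Phi(\cO_y)$. The inclusion $U(X)\subset\Phi_*U(Y)$ means that, for each $\sigma\in U(X)$, the objects $E_y$ are $\sigma$-stable of one phase.

\begin{lem}\label{std}
If $U(X)\subset\Phi_*U(Y)$ and every $E_y$ is a shift of a sheaf with finite support, then $\Phi$ is standard.
\end{lem}

\begin{proof}
Since $E_y$ is simple, it has the form $\cO_x[k]$. The set $U(X)$ is not empty by Theorem \ref{Li} below, so the equality of phases shows that $k$ is independent of $y$. Now apply \cite[Corollary 5.23]{Huy}.
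\end{proof}

We need Li's construction in the following form.

\begin{thm}[\cite{Li,CF,LLL,Che}]\label{Li}
There is a family $\tau_z\in U(\bb P^N)$, $\im z>0$, of normalized stability conditions with central charges $-\int e^{-zH}\ch$, where $H$ is the hyperplane class, with the following properties.

$(1)$ $\cO(k)$ is $\tau_z$-semistable of phase $1-N+\frac N\pi\arg(z-k)$.

$(2)$ $d(\tau_z,\tau_w)$ is at most a constant times the hyperbolic distance from $z$ to $w$.

$(3)$ For a smooth subvariety $\iota\colon X\hookrightarrow\bb P^N$ there is $a_0>0$ such that, for $\im z\ge a_0$,
\[
Z_z(E)=-\int e^{-zH}\ch(\iota_*E),\qquad \cP_z(\phi)=\{E\mid\iota_*E\in\cP_{\tau_z}(\phi)\}
\]
define a normalized stability condition $\sigma_z\in U(X)$.
\end{thm}

We indicate how this form follows from the references. Up to rescaling, $\tau_z$ descends from a continuous family on the $N$-th power of an elliptic curve \cite[Section 2]{CF}. Line bundles on that power are stable \cite{FLZ}. The phase in (1) is then forced by the central charge, continuity and Lemma \ref{range}. For (2), the family on the abelian variety is Lipschitz near $z=\sqrt{-1}$ by the support property. The substitutions $z\mapsto m^2z$ and $z\mapsto z+1$ preserve $d$ there \cite[Section 5]{Li}, and they generate a group of hyperbolic isometries with dense orbits. Descent does not increase $d$. In (3), Li's restriction theorem applies because $\tau_z$ has the Bayer property and, for fixed $m$, we have $d(\tau_z,\tau_z\otimes\cO(m))<1$ when $\im z\gg0$. The support property on the full numerical group follows from \cite{LLL} and \cite[Theorem 2.1]{Che}.

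\section{Stability conditions on surfaces}

\subsection{The description of $U(X)$}

Let $X$ be a surface, $H,B\in\NS(X)_{\bb R}$ with $H$ ample, and $\alpha,\beta\in\bb R$. Put $\mu_H=H c_1/\rk$ and $\Delta=c_1^2-2\rk\ch_2$. Let $\cA_{H,\beta}$ be the heart consisting of the complexes $E$ with cohomology in degrees $-1$ and $0$ such that $\cH^{-1}(E)$ is torsion free with $\mu_H^+\le\beta$, and $\cH^0(E)/\text{torsion}$ has $\mu_H^->\beta$. Put
\begin{align*}
Z_{H,B,\alpha,\beta}&=-\ch_2+Bc_1+\alpha\rk+\sqrt{-1}\,(Hc_1-\beta\rk),\\
\Psi_{H,B}(\beta)&=\lim_{\epsilon\to0}\ \sup\Bigl\{\frac{\ch_2(F)-Bc_1(F)}{\rk F}\Bigm| F\text{ is $\mu_H$-semistable},\ |\mu_H(F)-\beta|<\epsilon\Bigr\}.
\end{align*}
By the Bogomolov inequality, the \emph{Le Potier function} $\Psi$ is bounded above by a continuous function of $(H,B,\beta)$.

\begin{thm}[{\cite[Section 5]{Dell}}]\label{Dell}
If $\alpha>\Psi_{H,B}(\beta)$, then $(Z_{H,B,\alpha,\beta},\cA_{H,\beta})$ defines a normalized element $\sigma_{H,B,\alpha,\beta}$ of $U(X)$. It depends continuously on the parameters. Every element of $U(X)$ is of this form up to the action of $\bb C$.
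\end{thm}

Our $\alpha$ and $\beta$ differ from those of \cite{Dell} by the factor $H^2$. In particular $U(X)$ is connected, and for a K3 surface it is the set considered in \cite{Bri2,Kaw}.

All torsion sheaves lie in $\cA_{H,\beta}$. A subobject $A$ of a sheaf $F$ in this heart is a sheaf, and the kernel of the sheaf map $A\to F$ is torsion free. Thus \emph{a torsion subobject of a sheaf is a subsheaf}.

\subsection{Elliptic surfaces and their Fourier--Mukai partners}

Let $p\colon X\to C$ be a relatively minimal elliptic fibration. Let $f$ be the class of a fibre and $m_1,\dots,m_l$ the multiplicities of the multiple fibres. Put $\chi=\chi(\cO_X)\ge0$ and
\[
e=2-2g(C)-\sum(1-1/m_i).
\]
The canonical bundle formula reads $K_X\equiv(\chi-e)f$. We use three standard facts; see \cite[Chapters I and II]{FM} for the first two and \cite[Section 4]{BM} for the third.
\begin{enumerate}
\item[(E1)] If $e\le0$, there is a Galois cover $C'\to C$ with $g(C')\ge1$ such that the normalization $X'$ of $X\times_CC'$ is \'etale over $X$. Hence $\pi_1(X)$ is infinite, and every rational curve of $X$ lies in a fibre.
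\item[(E2)] $\pi_1(X)$ is finite if and only if $e>0$ and $\chi>0$.
\item[(E3)] If $X$ has Kodaira dimension $1$, then so has every Fourier--Mukai partner $Y$ of $X$. Moreover $Y$ is a relatively minimal elliptic surface over $C$ with the same multiplicities.
\end{enumerate}

\section{$\sigma$-stability of the structure sheaf}

\subsection{Surfaces}

We first improve the Bogomolov inequality for the surfaces in Theorem \ref{C}. The estimate on the generic fibre below is of the kind used by Langer \cite{Lan}.

\begin{lem}\label{gap}
Let $X$ be a K3 surface, an Enriques surface, or a relatively minimal elliptic surface with $e>0$ and $\chi>0$. Let $H$ be an ample divisor. There are $c>0$ and $r_0$ such that $\Delta(F)\ge cr^2$ for every $\mu_H$-stable sheaf $F$ of rank $r\ge r_0$.
\end{lem}

\begin{proof}
Passing to the double dual, we may assume that $F$ is locally free. Write $\Delta=\Delta(F)$. On a K3 or Enriques surface the claim follows from $r^2\chi(\cO_X)-\Delta=\chi(F,F)\le2$.

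In the elliptic case $C=\bb P^1$, and either $l\le2$ or $(m_1,m_2,m_3)$ is a Platonic triple. So there is a Galois cover $\bb P^1\to C$, of some degree $d$, whose ramification index over the $i$-th multiple fibre is divisible by $m_i$, and which is unramified over the other singular fibres. Let $g\colon X'\to X$ be the minimal resolution of the normalized base change. Since multiple fibres have type ${}_mI_k$, the fibration $X'\to\bb P^1$ is relatively minimal and has no multiple fibre. It has a singular fibre because $\chi>0$. Thus $\chi'=\chi(\cO_{X'})\ge1$ and $K_{X'}\sim(\chi'-2)f'$, where $f'$ is a fibre.

Put $L=g^*H$ and $G=g^*\mathcal End(F)$. The bundle $G$ is self-dual and $\mu_L$-semistable, with rank $r^2$, $c_1(G)=0$ and $\ch_2(G)=-d\Delta$. In particular $h^0(G(-f'))=0$. Since $g^*$ preserves semistability, adjunction gives $\mu_H^+(g_*\cO_{X'})\le0$. As $F$ is stable, it follows that $h^0(G)=\hom(F,F\otimes g_*\cO_{X'})\le d$.

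Let $\rho=h^0(G|_{f'})$ for a general fibre. Adding $\chi'-1$ general fibres to $-f'$, one at a time, we get
\[
h^2(G)=h^0\bigl(G((\chi'-2)f')\bigr)\le(\chi'-1)\rho .
\]
Riemann--Roch now gives
\begin{equation}\label{RR}
\chi'r^2-d\Delta\le d+(\chi'-1)\rho .
\end{equation}

To bound $\rho$, filter $G$ by saturated subsheaves so that the factors $G_1,\dots,G_s$ are stable on the generic fibre, with slopes $\nu_1\ge\dots\ge\nu_s$ there. Put $r_i=\rk G_i$, $\xi_i=c_1(G_i)/r_i$, $\mu_i=\xi_iL$ and $b=Lf'>0$, so that $\nu_i=\xi_if'$. Each $G_i$ is $\mu_{A+kf'}$-stable for $A$ ample and $k\gg0$, so $\Delta(G_i)\ge0$. The Hodge index theorem, applied to the plane spanned by $L$ and $f'$, gives $\xi_i^2\le2\nu_i\mu_i/b-\nu_i^2L^2/b^2$. Therefore
\[
2d\Delta=-2\ch_2(G)\ge-\sum r_i\xi_i^2\ge\frac{L^2}{b^2}\sum r_i\nu_i^2-\frac2b\sum r_i\mu_i\nu_i .
\]
By semistability of $G$,
\[
\sum r_i\mu_i\nu_i=\sum_{i<s}(\nu_i-\nu_{i+1})\sum_{j\le i}r_j\mu_j\le0 .
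\]
Thus $\sum r_i\nu_i^2\le c'\Delta$ with $c'=2db^2/L^2$. A stable bundle of rank $r_i$ and slope $\nu_i$ on a curve of genus one has $h^0\le r_i+r_i|\nu_i|$. By Cauchy--Schwarz, $\rho\le r^2+r\sqrt{c'\Delta}$. Substituting in \eqref{RR}, we obtain
\[
1\le\frac d{r^2}+d\,\frac{\Delta}{r^2}+(\chi'-1)\sqrt{c'\Delta/r^2}.
\]
This bounds $\Delta/r^2$ away from zero when $r^2\ge2d$.
\end{proof}

\begin{prop}\label{hole}
Let $X$ be as in Lemma \ref{gap}. If $E$ is $\sigma$-semistable for all $\sigma\in U(X)$, then $E$ is a shift of a sheaf with finite support.
\end{prop}

\begin{proof}
Fix an integral ample divisor $H$. A $\mu_H$-stable sheaf of slope $\mu$ with $0<|\mu|<1/r_0$ has rank greater than $r_0$. By Lemma \ref{gap} and the Hodge index theorem, it satisfies $\ch_2/\rk\le\mu^2/(2H^2)-c/2$. So there are $\gamma,\delta\in(0,1)$ such that
\begin{equation}\label{below}
\ch_2(F)\le-2\gamma\rk F\quad\text{if $F$ is $\mu_H$-semistable and }0<|\mu_H(F)|<\delta .
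\end{equation}
By Theorem \ref{Dell}, $\sigma_\beta=\sigma_{H,0,-\gamma,\beta}$ lies in $U(X)$ for $-\delta/2<\beta<0$. Its heart contains $\cO_X$, and $Z(\cO_X)=-\gamma+\sqrt{-1}\,|\beta|$.

Let $Q$ be a nonzero proper quotient of $\cO_X$ in this heart, with kernel $A$. Then $0\le\im Z(Q)\le|\beta|$. The image of the sheaf map $A\to\cO_X$ is a nonzero ideal of slope greater than $\beta>-1$. Hence $\cH^0(Q)$ has finite length. Let $K_i$ be the slope HN factors of $\cH^{-1}(Q)$. We have
\[
\im Z(Q)=\sum\rk K_i\,\bigl(\beta-\mu_H(K_i)\bigr),
\]
with nonnegative terms, so $2\beta\le\mu_H(K_i)\le\beta$. By \eqref{below}, $\re Z(K_i)\ge\gamma$. Consequently
\[
\re Z(Q)=-\operatorname{length}\cH^0(Q)-\sum\re Z(K_i)\le-\gamma .
\]
The same bounds hold for $Q=\cO_X$. This proves that $\phi^-_{\sigma_\beta}(\cO_X)\to1$ as $\beta\to0$.

Take $k$ so large that $\Hom(\cO_X,E(kH)[i])\ne0$ whenever $\cH^i(E)\ne0$. Some shift $E(kH)[j]$ lies in the heart of $\sigma_\beta$. Then $\Hom(\cO_X,E(kH)[j-1])=0$, so $E[j]$ is a sheaf, and we may assume $j=0$. A nonzero section gives $\phi^-_{\sigma_\beta}(\cO_X)\le\phi_{\sigma_\beta}(E(kH))\le1$. As $\re Z(E(kH))$ does not depend on $\beta$, letting $\beta\to0$ yields $Hc_1(E(kH))=0$. This holds for all large $k$, so $\rk E=0$ and $Hc_1(E)=0$.
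\end{proof}

\subsection{Calabi--Yau manifolds}

The next two statements hold for any smooth projective $X\subset\bb P^N$ of dimension $n\ge2$. They belong with the large volume comparison theorems of Xu \cite{Xu}. We need stability at one particular phase, and give a direct proof. With $\sigma_z$ as in Theorem \ref{Li}, put
\[
u^\pm(z)=\phi^\pm_{\sigma_z}(\cO_X),\qquad h(z)=1-n+\frac n\pi\arg z .
\]
Note that $d(\sigma_z,\sigma_w)\le d(\tau_z,\tau_w)$.

\begin{lem}\label{harm}
The functions $u^\pm-h$ tend uniformly to $0$ as $\im z\to\infty$.
\end{lem}

\begin{proof}
The functions $u^\pm$ are continuous on $\{\im z\ge a_0\}$, and take values in $[1-n,1]$ by Lemma \ref{range}. Let $A$ be the first HN factor of $\cO_X$ at an interior point $z_0$. For $z$ near $z_0$, the phases of $A$ stay above those of the cone of $A\to\cO_X$. Hence
\[
u^+(z)=\phi^+_{\sigma_z}(A)\ge\tfrac1\pi\arg Z_z(A)
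\]
for the appropriate branch of the argument, with equality at $z_0$. The right hand side is harmonic, so $u^+$ is subharmonic. In the same way $u^-$ is superharmonic.

Consider the boundary line $\im z=a_0$. The sheaf $\iota_*\cO_X$ is an iterated extension of finitely many objects $\cO(k)[j]$ with $j\ge0$. By Theorem \ref{Li}(1), $u^-\to1$ as $\re z\to-\infty$, and so $u^+\to1$ as well. On the other hand
\[
\iota_*\cO_X\cong R\mathcal Hom(\iota_*\omega_X,\omega_{\bb P^N})[N-n]
\]
is an iterated extension of finitely many objects $\cO(k)[j]$ with $j\le N-n$. Hence $u^+$, and so $u^-$, tends to $1-n$ as $\re z\to+\infty$. Thus $u^\pm-h$ tend to $0$ at both ends of the line.

The bounded subharmonic functions $u^+-h$ and $h-u^-$ are at most the Poisson integrals of their boundary values. These integrals tend uniformly to $0$ as $\im z\to\infty$. Since $u^-\le u^+$, the lemma follows.
\end{proof}

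\begin{prop}\label{phase0}
There is a normalized $\sigma\in U(X)$ for which $\cO_X$ is stable of phase $0$.
\end{prop}

\begin{proof}
Put $\zeta=\exp(\sqrt{-1}\,\pi(n-1)/n)$, so that $h(\zeta)=0$. By Lemma \ref{harm} and the intermediate value theorem, there are $t_j\to+\infty$ and $\zeta_j\to\zeta$ with $u^+(t_j\zeta_j)=0$. Suppose that $\cO_X$ is stable at none of the points $t_j\zeta_j$. Taking a stable subobject of the first HN factor, we get triangles
\[
A_j\to\cO_X\to B_j\to A_j[1]
\]
with $A_j,B_j\ne0$, and with all phases of $A_j$ and $B_j$ at $t_j\zeta_j$ tending to $0$.

By Theorem \ref{Li}(2) there is an open disc $W$ centred at $\zeta$, relatively compact in the upper half plane, such that $A_j,B_j\in\cP_{t_jw}((-\frac13,\frac13))$ for all $w\in W$ and all large $j$. The triangle then gives
\begin{equation}\label{onesided}
\phi^+_{\sigma_{t_jw}}(A_j)\le u^+(t_jw),\qquad\phi^-_{\sigma_{t_jw}}(B_j)\ge u^-(t_jw).
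\end{equation}

The function $p_j(w)=Z_{t_jw}(A_j)$ is a polynomial of degree at most $n$. It has no zero in $W$, where we take its argument in $(-\pi/3,\pi/3)$. After multiplying by positive constants and passing to a subsequence, the $p_j$ converge to a nonzero polynomial $p$. By Hurwitz's theorem $p$ has no zero in $W$. By \eqref{onesided} and Lemma \ref{harm} we have $\arg p\le\pi h$ on $W$, while $\arg p(\zeta)=0=\pi h(\zeta)$. The maximum principle gives $\arg p=\pi h$. Hence $p(w)=-\lambda(-w)^n$ with $\lambda>0$.

The term of degree $n$ in $Z_{t_jw}(A_j)$ is $-(-t_jw)^n\deg X\cdot\rk A_j/n!$. Thus $\rk A_j>0$ for large $j$ in the subsequence. The same argument with the second inequality in \eqref{onesided} gives $\rk B_j>0$ along a further subsequence. This contradicts $\rk A_j+\rk B_j=1$.
\end{proof}

\begin{prop}\label{CY}
Let $X$ be a Calabi--Yau manifold. If $E$ is semistable for all elements of $U(X)$, then $E$ is a shift of a sheaf with finite support.
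\end{prop}

\begin{proof}
Let $\sigma=(Z,\cP)$ be as in Proposition \ref{phase0}. Let $T$ be the spherical twist in $\cO_X$ \cite{ST}. There are triangles $R\Gamma(F)\otimes\cO_X\to F\to T(F)$, and we have $T(\cO_X)=\cO_X[1-n]$ and $T(\cO_x)=\mathcal I_x[1]$.

\emph{Step 1. $T^{-1}_*\sigma$ lies in the closure of $U(X)$} (cf.\ \cite{OY}). In $\cP(1)$ there is a nonsplit extension of simple objects
\[
0\to\cO_x\to T(\cO_x)\to\cO_X[1]\to0 .
\]
For small $t>0$ let $\sigma^t$ be the deformation of $\sigma$ with central charge $Z+\sqrt{-1}\,t\rk$. Consider a $\sigma^t$-stable factor of $T(\cO_x)$. Its HN factors for $\sigma$ have bounded mass and phases close to $1$. By the support property their classes lie in a finite set independent of $x$. So, for $t$ below a bound independent of $x$, all $\sigma^t$-stable factors of $T(\cO_x)$ lie in $\cP(1)$.

If $T(\cO_x)$ were not $\sigma^t$-stable, its factors would therefore be $\cO_x$ and $\cO_X[1]$, in this order. This is impossible, since their $\sigma^t$-phases would be $1$ and more than $1$ respectively. So the objects $T(\cO_x)$ are $\sigma^t$-stable. They have one class and phases near $1$, hence one phase. Thus $T^{-1}_*\sigma^t\in U(X)$.

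\emph{Step 2.} For $F\ne0$ let $i(F)$ be the least $i$ such that $\Hom(\cO_x,F[i])\ne0$ for some $x$. We claim that
\begin{equation}\label{depth}
\phi^-_\sigma\bigl(T(F(-k))\bigr)\le1-i(F)\qquad\text{for }k\gg0 .
\end{equation}
Put $i=i(F)$. Since $\Hom(\cO_x,F[j])\cong\Hom(F^\vee,\cO_x[j-n])$, the top cohomology sheaf of the derived dual $F^\vee$ is in degree $n-i$. For $k\gg0$, Serre vanishing gives
\[
\Hom\bigl(T(F(-k)),\cO_X[1-i]\bigr)\cong\Hom\bigl(F(-k),\cO_X[n-i]\bigr)\cong H^0\bigl(\cH^{n-i}(F^\vee)(k)\bigr)\ne0 .
\]
As $\cO_X\in\cP(0)$, this proves \eqref{depth}.

\emph{Step 3.} Shift $E$ so that $i(E)=0$. By Step 1, both $E(-k)$ and $T(E(-k))$ are $\sigma$-semistable for every $k$. The map $E(-k)\to T(E(-k))$ vanishes only if $E(-k)$ is a sum of shifts of $\cO_X$, which happens for at most one $k$. So for $k\gg0$,
\[
1\le\phi_\sigma(E(-k))\le\phi_\sigma\bigl(T(E(-k))\bigr)\le1 .
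\]
After twisting $E$, we may assume that both objects lie in $\cP(1)$ for all $k\ge0$.

Let $E_0$ be maximal among the subobjects of $E$ in $\cP(1)$ which are sheaves with finite support. Suppose that $F=E/E_0$ is nonzero. Since $\cO_x$ is simple in $\cP(1)$, maximality gives $i(F)\ge1$. But $T(F(-k))$ is the cone of a map $T(E_0(-k))\to T(E(-k))$ in $\cP(1)$, so all its phases are at least $1$. This contradicts \eqref{depth}. Hence $E=E_0$.
\end{proof}

By (E2), this completes the proof of Theorem \ref{C}.

\section{$\sigma$-stability of sheaves on elliptic fibres}

In this section $p\colon X\to C$ is an elliptic fibration whose fibres are all irreducible; multiple fibres are allowed. An object is \emph{vertical} if it is supported on finitely many fibres. The first Chern class of a vertical sheaf lies in $\bb Qf$. So the phase of its central charge for $\sigma_{H,B,\alpha,\beta}$ is an increasing function of the slope $\ch_2/Hc_1\in(-\infty,\infty]$. Stability of vertical sheaves refers to this slope, and does not depend on $H$.

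The use of $\Pic^0$ in the next proof is taken from \cite{FLZ}.

\begin{prop}\label{vert}
If $e\le0$, every stable vertical sheaf $F$ is $\sigma$-stable for all $\sigma\in U(X)$.
\end{prop}

\begin{proof}
We may assume $\sigma=\sigma_{H,B,\alpha,\beta}$. Let $g\colon X'\to X$ be the \'etale Galois cover in (E1), let $d$ be its degree, and let $p'\colon X'\to C'$ be the fibration. Both $g^*$ and $g_*$ preserve slope semistability. Using $g_*$ we get $\Psi_{g^*H,g^*B}(d\beta)\le d\,\Psi_{H,B}(\beta)$. Hence $\sigma'=\sigma_{g^*H,g^*B,d\alpha,d\beta}$ lies in $U(X')$. The functor $g^*$ is exact for the two hearts and multiplies central charges by $d$.

Tensoring with $p'^*M$, for $M\in\Pic^0(C')$, fixes both $\sigma'$ and $g^*F$. So $\Pic^0(C')$ permutes the finitely many $\sigma'$-stable factors of $g^*F$. Being divisible, it fixes each of them, and hence each of their cohomology sheaves $S$. If the support of $S$ dominated $C'$, then the direct image of a sufficiently ample twist of $S$ would be a $\Pic^0(C')$-invariant sheaf of positive rank on $C'$. Taking determinants shows that this is impossible. Thus all $\sigma'$-stable factors of $g^*F$ are vertical.

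In particular the first HN factor of $g^*F$ is a subsheaf. The sheaf $g^*F$ is semistable for the slope $\ch_2/(g^*H\cdot c_1)$, by Galois descent of its HN filtration. The $\sigma'$-central charge of a vertical sheaf is the $\sigma$-central charge of its direct image, so its phase is again an increasing function of this slope. It follows that $g^*F$ is $\sigma'$-semistable.

Suppose that $A$ is a nonzero proper subobject of $F$ whose phase is at least that of $F$. Then $g^*A$ is $\sigma'$-semistable of the same phase as $g^*F$, and its stable factors are among those of $g^*F$. So $A$ is vertical, and hence a subsheaf of $F$. This contradicts the stability of $F$.
\end{proof}

The case $e>0$, $\chi>0$ is covered by Proposition \ref{hole}. In the last case we bound $\Psi$ by the method of Dr\'ezet and Le Potier \cite{DL}.

\begin{prop}\label{ruled}
Suppose that $e>0$ and $\chi=0$. Let $F$ be a stable vector bundle on a smooth fibre $\Gamma$, regarded as a sheaf on $X$. Then $F$ is unstable for some $\sigma\in U(X)$.
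\end{prop}

\begin{proof}
We have $K_X\equiv-ef$, so $K_X^2=0$ and $q(X)=1$, and $X$ is a $\bb P^1$-bundle $\pi\colon X\to C_0$ over an elliptic curve. Let $\ell$ be the class of a ruling and $s=-K_X/2$. Then $s^2=\ell^2=0$ and $s\ell=1$, and $H=s+\ell$ is ample. If $V$ is a semistable bundle on $C_0$, then $\pi^*V$ is $\mu_H$-semistable. Indeed, after pulling back by an isogeny, $V$ is an iterated extension of line bundles of equal degree.

The map $\Gamma\to C_0$ is \'etale, so $V=\pi_*F$ is semistable, say of rank $k$ and slope $t$. The kernel of the surjection $\pi^*V\to F$ has no cohomology on any ruling. Thus we have an exact sequence
\begin{equation}\label{res}
0\to\pi^*V'\otimes\cO_\pi(-1)\to\pi^*V\to F\to0 .
\end{equation}
Up to a line bundle, $V'$ is $\pi_*(F\otimes\cO_\pi(-1))$, so it is semistable. Since $c_1(F)\in\bb Qs$, the first two terms of \eqref{res} have Chern characters $k\exp(t\ell-s)$ and $k\exp(t\ell)$. Their slopes are $t-1$ and $t$.

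Let $G$ be a $\mu_H$-semistable sheaf. Write $\exp(-t\ell)\ch(G)=\rk G\cdot(1,xs+y\ell,w)$ and $m=x+y$, so that $\mu_H(G)=t+m$. For rational $u\in(m,m+2)$ let $A$ be the pullback of a semistable bundle of slope $t+u$ on $C_0$. As $K_XH=-2$, semistability and Serre duality give $\Hom(A,G)=\Ext^2(A,G)=0$. Therefore
\[
0\ge\frac{\chi(A,G)}{\rk A\rk G}=w-ux+y-u .
\]
Letting $u\to m$ gives $w-\frac x2\le(m+\frac12)x$. The Bogomolov inequality gives $w-\frac x2\le x(m-\frac12-x)$. Assume $|m+\frac12|\le1$, and use the first bound for $|x|\le2$ and the second for $|x|\ge2$. We find $w-\frac x2\le2|m+\frac12|$.

Put $B=(t+\frac12)\ell$ and $\beta=t-\frac12$. Since $(\ch_2(G)-Bc_1(G))/\rk G=w-\frac x2$, we have shown that $\Psi_{H,B}(\beta)\le0$. So $\sigma=\sigma_{H,B,1/8,\beta}$ lies in $U(X)$. By \eqref{res}, $\pi^*V$ is a subobject of $F$ in its heart. Finally
\[
Z(\pi^*V)=\tfrac k2\bigl(\tfrac14+\sqrt{-1}\bigr),\qquad Z(F)=k\bigl(\tfrac12+\sqrt{-1}\bigr),
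\]
so this subobject destabilizes $F$.
\end{proof}

\section{Applications to equivalences}

\begin{proof}[Proof of Theorem \ref{B}]
Apply Proposition \ref{CY} to the objects $E_y$, and then Lemma \ref{std}.
\end{proof}

From now on $\Phi\colon D(Y)\to D(X)$ is an equivalence of surfaces. The objects $E_y$ are simple and have one numerical class. They satisfy $\ext^1(E_y,E_y)=2$ and $\chi(E_y,E_y)=0$. Since $\Phi$ commutes with Serre functors, $E_y\otimes\omega_X\cong E_y$. We abbreviate the hypothesis of Theorem \ref{A}(2) as
\begin{equation}\tag{$*$}
\pi_1(X)\text{ is infinite and $X$ contains no smooth rational curve.}
\end{equation}

\begin{prop}\label{nec}
If $U(X)\subset\Phi_*U(Y)$ and $\Phi$ is not standard, then $X$ satisfies $(*)$.
\end{prop}

\begin{proof}
By Proposition \ref{hole} and Lemma \ref{std}, $X$ is none of the surfaces in Lemma \ref{gap}. If $\rk E_y\ne0$, then $K_X\equiv0$. So $X$ is abelian or bielliptic, and satisfies $(*)$.

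Assume $\rk E_y=0$, and fix $H$. The phase of $E_y$ for $\sigma_{H,B,\alpha,\beta}$ is continuous on the connected set of allowed $(B,\alpha,\beta)$, while $\im Z(E_y)=Hc_1(E_y)$ is constant. Hence a fixed shift $F_y$ of $E_y$ lies in $\cA_{H,\beta}$ for all $\beta$. Letting $\beta\to-\infty$, we see that $F_y$ is a sheaf. By Lemma \ref{std} its first Chern class $D$ is not numerically zero. We have $D^2=-\chi(F_y,F_y)=0$ and $K_XD=0$.

Since $F_y$ is stable of phase less than $1$, it is pure of dimension one. Every nonzero subsheaf $A$ satisfies
\[
\frac{\ch_2(A)-Bc_1(A)}{Hc_1(A)}\le\frac{\ch_2(F_y)-BD}{HD}\qquad\text{for all }B .
\]
This forces $c_1(A)\in\bb QD$ numerically. So every irreducible component of the support of any $F_y$ has class in $\bb QD$, and any two such curves are equal or disjoint. As $F_y$ is simple, its support is a single irreducible curve $\Gamma_y$, of arithmetic genus one by adjunction. The curves $\Gamma_y$ cover $X$, since the $E_y$ form a spanning class.

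Three pairwise disjoint connected curves with proportional classes are, up to multiplicity, fibres of a morphism $p\colon X\to C$ with connected fibres onto a smooth curve \cite[Theorem 2.1]{Tot}. Each $\Gamma_y$ has degree zero on a fibre of $p$ and square zero, so it is the support of a fibre. Thus $p$ is an elliptic fibration whose reduced fibres are exactly the curves $\Gamma_y$. In particular it is relatively minimal.

The case $e>0$, $\chi>0$ was excluded at the start. If $\Gamma_y$ is a smooth fibre, a local parameter of $C$ acts nilpotently on the simple sheaf $F_y$, hence by zero. So $F_y$ is a stable bundle on $\Gamma_y$, and Proposition \ref{ruled} excludes $e>0$, $\chi=0$. Hence $e\le0$. No $\Gamma_y$ is a smooth rational curve, so (E1) gives $(*)$.
\end{proof}

\begin{prop}\label{suff}
If $X$ satisfies $(*)$, then $\Phi_*U(Y)=U(X)$.
\end{prop}

\begin{proof}
The surface $X$ is minimal, of Kodaira dimension $\kappa\ge0$. If $\kappa=2$, then $K_X$ is ample and $\Phi$ is standard \cite{BO}.

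If $\kappa=0$, then $X$ is abelian or bielliptic, and so is $Y$ \cite{BM}. On such a surface a stability condition is geometric if and only if it is invariant under tensoring with the canonical bundle. This is \cite[Theorem 1.1]{FLZ} for abelian surfaces, and \cite[Theorem 3.10]{Dell}, applied to the canonical cover, for bielliptic ones. The latter condition is preserved by $\Phi$.

Let $\kappa=1$. The elliptic fibration of $X$ has irreducible fibres by Kodaira's classification. Since $\chi>e$, (E2) gives $e\le0$. As $K_X$ is numerically a positive multiple of $f$, a sheaf $S$ with $S\otimes\omega_X\cong S$ is vertical. The same then holds for complexes, and in particular for $E_y$.

Filter $E_y$ by its cohomology sheaves, and refine by their slope HN filtrations. The factors $A_1,\dots,A_m$ are shifts of semistable vertical sheaves. The filtration is canonical and tensoring with $\omega_X$ preserves slopes, so all its subquotients are $\omega_X$-invariant. Since $\chi(A_i,A_i)=0$, we get $\ext^1(A_i,A_i)=2\hom(A_i,A_i)\ge2$.

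We now use Mukai's inequality (cf.\ \cite[Lemma 2.7]{HMS}): for a triangle $A\to E\to A'$ with $\Hom(A,A')=\Ext^2(A',A)=0$,
\[
\ext^1(A,A)+\ext^1(A',A')\le\ext^1(E,E).
\]
Indeed, in the spectral sequence of the induced three-step filtration of $R\Hom(E,E)$, these two groups are the only source and target of differentials meeting $\Ext^1(A,A)\oplus\Ext^1(A',A')$. At each step of our filtration the first vanishing holds by construction, and the second follows by Serre duality. So $2m\le\ext^1(E_y,E_y)=2$. Thus $E_y$ is a shift of a semistable vertical sheaf.

The stable factors of this sheaf have proportional numerical classes. Since $\chi(\Phi(\cO_Y),E_y)=1$, there is only one factor. The degree in which $E_y$ is concentrated is locally constant in $y$, because $E_y$ is the derived fibre of the kernel of $\Phi$ and being a sheaf is an open condition. By Proposition \ref{vert}, the $E_y$ are therefore $\sigma$-stable of one phase for every $\sigma\in U(X)$. That is, $U(X)\subset\Phi_*U(Y)$.

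For the opposite inclusion it suffices to show that $Y$ satisfies $(*)$. By (E3), $Y$ is an elliptic surface of Kodaira dimension $1$ with $e\le0$. By (E1), $\pi_1(Y)$ is infinite, and a smooth rational curve $R\subset Y$ would be a $(-2)$-curve in a fibre. Then $S=\Phi(\cO_R)$ would be $\omega_X$-invariant with $\chi(S,S)=2$. But such an object is vertical, and so $\chi(S,S)=-c_1(S)^2=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Part (2) is Proposition \ref{suff}. For (1), suppose that $\Phi$ is not standard. If $U(X)\subset\Phi_*U(Y)$, then $X$ satisfies $(*)$ by Proposition \ref{nec}, contrary to the hypothesis. If $\Phi_*U(Y)\subset U(X)$, then Propositions \ref{nec} and \ref{suff}, applied to $\Phi^{-1}$, give $\Phi_*U(Y)=U(X)$. This reduces us to the first case.
\end{proof}

Let $\Aut(D(X),U(X))$ be the stabilizer of $U(X)$ in $\Aut(D(X))$. Theorems \ref{A} and \ref{B} compute it.

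\begin{cor}
If $X$ is a Calabi--Yau manifold, or a surface not satisfying $(*)$, then
\[
\Aut(D(X),U(X))=(\Aut(X)\ltimes\Pic(X))\times\bb Z[1].
\]
If $X$ is a surface satisfying $(*)$, then $\Aut(D(X),U(X))=\Aut(D(X))$.
\end{cor}

\begin{rmk}
(1) Finiteness of $\pi_1(X)$ in Theorem \ref{A}(1) cannot be replaced by $q(X)=0$. Take a rational elliptic surface with irreducible fibres, and perform logarithmic transformations of orders $2$, $3$ and $7$. The resulting surface has $p_g=q=0$ and $e=-1/42$, so it satisfies $(*)$. Its relative Fourier--Mukai transforms \cite[Section 4]{BM} are not standard, and they preserve geometric stability conditions.

(2) Theorem \ref{A}(2) fails in dimension three. There are Calabi--Yau threefolds which are \'etale quotients of abelian threefolds \cite{OS}. They have infinite fundamental group and contain no rational curve. By Theorem \ref{B}, the spherical twist in $\cO_X$ does not preserve $U(X)$.
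\end{rmk}

\end{document}
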